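\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\bar{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bHH}{\hat{\mathbf{H}}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\DoF}{\mathrm{DoF}^{\mathrm{DCSI}}(\boldsymbol{\alpha})}

\begin{document}
\title{A Short Proof of the Degrees-of-Freedom Bounds for the $K$-user Distributed Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ Transmitters (TXs) that jointly serve $K$ users, each TX having its own noisy estimate of the channel. Bazco-Nogueras, de Kerret, Gesbert and Gresset bounded the Degrees-of-Freedom (DoF) of this network from above and below, and showed that the bounds meet in a Weak-CSIT regime. We give a short, self-contained proof of these results. In our scheme, a TX that cannot compute its zero-forcing signal sends fresh data instead, and the best informed TX broadcasts the difference. All decoding then reduces to subtraction and scalar rounding. For the upper bound, we compare the output entropy of every user with a single quantity that measures how spread out the codebook is. This replaces both the analysis of posterior densities and the aligned image sets theorem used in the original proof.
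\end{abstract}

\section{Introduction}

\subsection{Limited and Distributed Channel State Information}
The high-SNR capacity of a multi-antenna Broadcast Channel (BC) is governed by the accuracy of the Channel State Information at the Transmitter (CSIT). If all $K$ antennas share one estimate, whose error variance is $P^{-\alpha}$ at power $P$, the sum DoF is $1+(K-1)\alpha$. The converse was proved by Davoodi and Jafar~\cite{DJ}, following a conjecture of Lapidoth, Shamai and Wigger~\cite{LSW}.

When the antennas belong to separate TXs, each may hold a different estimate, and zero-forcing is limited by the disagreement between them. The main result of~\cite{BKGG} is that the centralized DoF of the best estimate is nevertheless attained, and is optimal, whenever that estimate is not too accurate. This holds even if the other TXs know nothing useful about the channel.

\subsection{Previous Works}
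De Kerret and Gesbert~\cite{KG12} introduced Active-Passive Zero-Forcing (AP-ZF), in which a poorly informed TX uses a fixed coefficient and the others adapt to it. In~\cite{KG16,BKGG}, this idea is combined with the retransmission of interference, which originates in the work of Maddah-Ali and Tse~\cite{MAT}. The scheme of~\cite{BKGG} uses regularized multi-stream precoders, quantizes the predicted interference, and lets each user invert a virtual MIMO channel. The upper bound of~\cite{BKGG} analyzes the posterior density of the channel by induction on the number of estimates, and then invokes the proof in~\cite{DJ}.

Later works treat two multi-antenna users~\cite{MIMO} and the rate offset~\cite{Offset}. We are not aware of a simplification of the proofs in~\cite{BKGG}.

\subsection{Main Contributions}
We prove Theorems~1--3 of~\cite{BKGG} in full. The statements are theirs, and our contribution is the following two arguments.
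\begin{itemize}
\item \emph{Achievability.} We use one ordinary zero-forcing beam per user and broadcast the deviations from it. No multi-stream precoder, regularization, power normalization, rank argument or vector decoding is needed. We keep the fixed coefficient of~\cite{KG12}, and the power levels, symbol counts and time sharing of~\cite{BKGG}.
\item \emph{Upper bound.} We prove one two-sided entropy estimate, directly for the complex Gaussian channel. It needs no induction, no discretization and no result of~\cite{DJ}. Averaging over pairs of codewords is the idea behind aligned image sets~\cite{DJ}. The smooth form used here is modeled on Kaufman's energy proof of Marstrand's projection theorem~\cite{Kaufman}.
\end{itemize}
The only outside tools are the inequalities of Fano, Jensen and Gibbs, the Gaussian maximum-entropy bound, and the coding theorem for discrete memoryless channels~\cite{CT}.

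\paragraph*{Notations}
Logarithms are natural, $\Pb=\sqrt P$, and $\|\cdot\|$ is the Euclidean or Frobenius norm. Differential entropy is written $h(\cdot)$. A symbol has \emph{size} $a$ if the logarithm of the cardinality of its alphabet is $a\log P+o(\log P)$.

\section{System Model}

\subsection{Transmission Model}
There are $K\ge2$ single-antenna TXs and $K$ single-antenna Receivers (RXs). At time $t$, RX~$i$ observes
\begin{equation}
y_i(t)=\hv_i(t)\xv(t)+z_i(t),
\end{equation}
where $\hv_i(t)$ is row $i$ of the channel matrix $\bH(t)\in\Cb^{K\times K}$, and the $z_i(t)$ are independent standard complex Gaussians. RX~$i$ wants the message $W_i$. The messages are independent, uniform, and known to all TXs. A code of length $N$ satisfies $\sum_t\E\|\xv(t)\|^2\le NP$.

\subsection{Distributed CSIT Model}
TX~$j$ chooses its input from the messages and from its own current and past estimates
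\begin{equation}
\bHH^{(j)}(t)=\bH(t)+\Pb^{-\alpha^{(j)}}\bD^{(j)}(t),
\qquad 1\ge\alpha^{(1)}\ge\dots\ge\alpha^{(K)}\ge0 .
\end{equation}
The tuple $(\bH,\bD^{(1)},\dots,\bD^{(K)})$ is i.i.d.\ over time and independent of the messages and the noise. Its law does not depend on $P$, has finite second moments, and has a joint density bounded by $f_{\max}$. These conditions follow from those of~\cite[Sec.~II and App.~B]{BKGG}, where the entries are also independent and bounded.

\subsection{CSIR Model and Degrees-of-Freedom}
As in~\cite{BKGG}, every RX knows $\bH(t)$. With $\mathcal C(P)$ the sum capacity, $\DoF$ is the limit of $\mathcal C(P)/\log P$ as $P\to\infty$. Our upper bound holds for the limit superior and our lower bounds hold for the limit inferior.

\section{Main Results}

\subsection{Upper Bound}
\begin{theorem}\label{th:upper}
$\DoF\le 1+(K-1)\alpha^{(1)}$.
\end{theorem}
\begin{proof}
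Fix a code of length $N$. Let $U$ collect the estimates of all TXs at all times, $\Hc$ the channel matrices, and $Y_i$ the outputs of RX~$i$. We allow the codeword $\xv=(\xv(t))_{t\le N}$ to be any, possibly randomized, function of $U$ and the messages.

Put $S_\ell=(U,W_1,\dots,W_\ell)$. Let $\xv'$ be an independent draw from the conditional law of $\xv$ given $S_\ell$, and let $\E'$ denote the average over $\xv'$ alone. Define
\begin{equation}\label{eq:energy}
\Ec_\ell=-\E\log\E'\prod_{t=1}^N\frac1{1+\|\xv(t)-\xv'(t)\|^2}.
\end{equation}
Jensen's inequality and the power constraint give $0\le\Ec_\ell\le N\log(1+4P)$. The next lemma, proved in the Appendix, shows that this one quantity controls every RX.

\begin{lemma}\label{le:energy}
For all $i$ and $\ell$, and all large $P$,
\begin{equation}
-N\big(\alpha^{(1)}\log P+O(1)\big)\le h(Y_i\mid\Hc,S_\ell)-\Ec_\ell\le N\big(\log\log P+O(1)\big),
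\end{equation}
where the $O(1)$ terms do not depend on $N$, $P$ or the code.
\end{lemma}

Since $W_i$ is independent of $(\Hc,S_{i-1})$, Fano's inequality bounds its rate $R_i$ by
\begin{equation}
NR_i\le h(Y_i\mid\Hc,S_{i-1})-h(Y_i\mid\Hc,S_i)+o(N).
\end{equation}
Apply Lemma~\ref{le:energy} to all these entropies except $h(Y_K\mid\Hc,S_K)$, which is at least the noise entropy and hence positive. In the sum over $i$, the terms $\Ec_1,\dots,\Ec_{K-1}$ cancel and only $\Ec_0$ remains. Thus
\begin{equation}
\mathcal C(P)\le\log(1+4P)+(K-1)\alpha^{(1)}\log P+K\log\log P+O(1),
\end{equation}
which proves the theorem.
\end{proof}

\subsection{Achievability: Weak-CSIT Regime}
\begin{theorem}\label{th:weak}
Let $1\le m<K$ and suppose that
\begin{equation}\label{eq:weak}
\alpha^{(1)}=\dots=\alpha^{(m)}\le\frac1{1+K(K-m-1)}.
\end{equation}
Then $\DoF=1+(K-1)\alpha^{(1)}$.
\end{theorem}
\begin{proof}
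Condition~\eqref{eq:weak} says that $d_{m,K}\ge0$ in Theorem~\ref{th:general} below. Take $\gamma_{m,K}=1$ there and combine with Theorem~\ref{th:upper}.
\end{proof}

\subsection{Achievability: Arbitrary CSIT Configurations}
\begin{theorem}\label{th:general}
For $1\le n<k\le K$, let $d_{n,k}=1-\alpha^{(n)}-k(k-n-1)\alpha^{(n)}$. If $\gamma_{n,k}\ge0$, $\sum\gamma_{n,k}=1$ and $\sum\gamma_{n,k}d_{n,k}\ge0$, then
\begin{equation}\label{eq:lp}
\DoF\ge\sum_{n<k}\gamma_{n,k}\big(1+(k-1)\alpha^{(n)}\big).
\end{equation}
\end{theorem}
The proof is given in Sections~\ref{se:mode} and~\ref{se:sharing}. Maximizing~\eqref{eq:lp} over $\gamma$ is the linear program of~\cite[Th.~3]{BKGG}.

\section{A Simple Example}
This section only illustrates the scheme. Let $K=3$, $\alpha^{(1)}=\alpha$ and $\alpha^{(2)}=\alpha^{(3)}=0$, and ignore terms at the noise level. Write the zero-forcing beam of user $i$ as $(v_{i1},v_{i2},1)$. To deliver symbols $s_1,s_2,s_3$ of power $P^\alpha$, the three TXs would like to send
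\begin{equation*}
\textstyle\sum_i v_{i1}s_i,\qquad \sum_i v_{i2}s_i,\qquad \sum_i s_i .
\end{equation*}
TX~1 and TX~3 can do so, but TX~2 cannot. It sends $w_1+w_2+w_3$ instead, where $w_i$ is a second data symbol for user $i$. On a common layer of full power, TX~1 broadcasts the three corrections
\begin{equation*}
r_i=w_i-v_{i2}s_i .
\end{equation*}
RX~$\ell$ subtracts $\bH_{\ell,2}(r_1+r_2+r_3)$. It now sees what it would have seen had TX~2 been informed, so it obtains $s_\ell$. It then obtains $w_\ell=r_\ell+v_{\ell2}s_\ell$ as well.

Each correction therefore pays for itself with one new data symbol. The common layer has size $1-\alpha$, so the corrections fit if $\alpha\le1/4$. The total is then $6\alpha+(1-\alpha-3\alpha)=1+2\alpha$.

\section{Transmission Mode $(n,k)$}\label{se:mode}
In this mode, TXs $1,\dots,k$ transmit and TXs $1,\dots,n$ use their estimates.

\begin{lemma}\label{le:mode}
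Let $1\le n<k\le K$ and $0\le a\le\alpha^{(n)}$, with $a<1$. There is a transmission over one channel use, with $\|\xv\|^2\le P$ for large $P$, that involves
\begin{itemize}
\item $k-n$ data symbols of size $a$ for each of the RXs $1,\dots,k$;
\item $k(k-n-1)$ corrections of size $a$, computed by TX~1 from the data and $\bHH^{(1)}$;
\item a common symbol $c$ of size $1-a$, chosen freely by TX~1.
\end{itemize}
With probability tending to one as $P\to\infty$, the following holds for all values of the data and of $c$. Every RX recovers $c$, and every RX~$\ell\le k$ that is given the corrections recovers its data symbols.
\end{lemma}
The rest of this section proves the lemma. Sums over $i$ run from $1$ to $k$.

\subsection{Precoding}
Call a matrix \emph{generic} if all its square submatrices are invertible. Since $\bH$ has a density, it is generic almost surely. For generic $\bH$ and $i\le k$, there is a unique beam $(v_{i1},\dots,v_{ik})$ with $v_{ik}=1$ such that, for $\ell\le k$,
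\begin{equation}\label{eq:zf}
\sum_{j=1}^k\bH_{\ell,j}v_{ij}=
\begin{cases}0,&\ell\ne i,\\ g_i\ne0,&\ell=i.\end{cases}
\end{equation}
By Cramer's rule, $v_{ij}=v_{ij}(\bH)$ is a rational function, differentiable at every generic matrix. For a non-generic argument we take the beam to be $(0,\dots,0,1)$.

\subsection{Encoding}
Let $L=\log P$, $A=\Pb^{a}$ and $\Jc=\{n+1,\dots,k-1\}$. Write $G(\sigma,\tau)$ for the set of points of the grid $\sigma(\mathbb Z+\sqrt{-1}\,\mathbb Z)$ with modulus at most $\tau$. The data symbols of RX~$i$ are $s_i$ and $w_{ij}$, $j\in\Jc$, and the corrections are $r_{ij}$, for $i\le k$ and $j\in\Jc$. Their alphabets and that of $c$ are
\begin{equation}
s_i,\,w_{ij}\in G(L,A),\qquad r_{ij}\in G(1,LA),\qquad c\in G(LA,\Pb/2),
\end{equation}
which have sizes $a$, $a$ and $1-a$. TX~$j\le k$ sends
\begin{equation}\label{eq:tx}
u_j=\begin{cases}
\sum_i v_{ij}(\bHH^{(j)})\,s_i,& j\le n,\\
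\sum_i w_{ij},& j\in\Jc,\\
\sum_i s_i,& j=k,
\end{cases}
\end{equation}
and TX~1 adds $c$ to its signal. TX~1 also computes
\begin{equation}\label{eq:corr}
r_{ij}=\text{the Gaussian integer nearest to }\; w_{ij}-v_{ij}(\bHH^{(1)})\,s_i .
\end{equation}
Any $u_j$ or $r_{ij}$ of modulus greater than $LA$ is replaced by zero. Hence $\|\xv\|\le\Pb/2+\sqrt K\,LA$, which is at most $\Pb$ for large $P$ because $a<1$.

\subsection{Received Signals}
Fix a realization of $\bH$, the $\bD^{(j)}$ and the noise, with $\bH$ generic, and let $P\to\infty$. The constants in $O(\cdot)$ below may depend on this realization, but not on the data or on $c$. For every TX $j'\le n$,
\begin{equation}\label{eq:approx}
v_{ij}(\bHH^{(j')})\,s_i=v_{ij}s_i+O(1).
\end{equation}
If $a>0$, this holds because $\bHH^{(j')}-\bH=O(1/A)$ and $|s_i|\le A$. If $a=0$, it holds because $s_i=0$ for large $P$.

It follows that all $u_j$ and $r_{ij}$ are $O(A)$, so none is replaced by zero once $P$ is large. In particular, for every $\ell\le K$,
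\begin{equation}\label{eq:rx1}
y_\ell=\bH_{\ell,1}\,c+O(A).
\end{equation}
By~\eqref{eq:corr} and~\eqref{eq:approx},
\begin{equation}\label{eq:rx2}
w_{ij}=v_{ij}s_i+r_{ij}+O(1).
\end{equation}
So each $u_j$ equals $\sum_i v_{ij}s_i+O(1)$, plus $\sum_i r_{ij}$ when $j\in\Jc$. Then~\eqref{eq:zf} gives, for $\ell\le k$,
\begin{equation}\label{eq:rx3}
y_\ell-\bH_{\ell,1}\,c-\sum_{j\in\Jc}\bH_{\ell,j}\sum_i r_{ij}=g_\ell s_\ell+O(1).
\end{equation}

\subsection{Decoding}
RX~$\ell$ finds $c$ from~\eqref{eq:rx1}, then $s_\ell$ from~\eqref{eq:rx3}, and then each $w_{\ell j}$ from~\eqref{eq:rx2}. Each time it solves for the unknown and rounds to the nearest grid point. The errors before rounding are $O(A)$, $O(1)$ and $O(1)$, while the grid spacings are $LA$, $L$ and $L$. Since $L\to\infty$, all decisions are correct for large $P$.

This holds for almost every realization. By dominated convergence, the probability of failure tends to zero, which proves Lemma~\ref{le:mode}.\hfill$\square$

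\begin{remark}
Up to noise, the corrections of user $i$ are $k-n-1$ linear forms in its data that vanish along its zero-forcing beam. The interference terms retransmitted in~\cite{BKGG} have the same property, which is why the two schemes achieve the same DoF. The forms~\eqref{eq:corr} make the decoding triangular.
\end{remark}

\section{Proof of Theorem~\ref{th:general}}\label{se:sharing}
Fix $0<\theta<1$ and use mode $(n,k)$ with $a=\theta\alpha^{(n)}$. The size of its common symbol exceeds the total size of its corrections by the \emph{surplus}
\begin{equation}
1-a-k(k-n-1)a=1-\theta+\theta d_{n,k}.
\end{equation}
The $\gamma$-average of the surplus is at least $1-\theta>0$. It remains positive after an arbitrarily small change that makes $\gamma$ rational.

Form a frame of $T$ channel uses, of which $\gamma_{n,k}T$ are in mode $(n,k)$, and order them by nondecreasing surplus. Every final segment of the frame then has positive total surplus. For large $P$, it therefore contains more common bits than it generates correction bits. Working backward from the end of the frame, assign each correction to unused common bits of the same or a later channel use. Fill the remaining common bits with data for RX~1. The total size of the data per channel use is
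\begin{equation}\label{eq:total}
\sum\gamma_{n,k}\big(k(k-n)a+1-a-k(k-n-1)a\big)
=\sum\gamma_{n,k}\big(1+(k-1)\theta\alpha^{(n)}\big).
\end{equation}

By Lemma~\ref{le:mode}, all the data of a frame are decoded correctly except with probability $\varepsilon(P)\to0$. Regard the data of user $i$ in one frame as a letter from an alphabet $\mathcal A_i$, and code over many frames with independent, uniformly drawn codebooks. Each user then sees a discrete memoryless channel. By Fano's inequality, its mutual information is at least $(1-\varepsilon(P))\log|\mathcal A_i|-\log2$. The channel coding theorem shows that the DoF~\eqref{eq:total} is achievable. Letting the change in $\gamma$ tend to zero, and then $\theta\to1$, gives~\eqref{eq:lp}.\hfill$\square$

\begin{remark}
For Theorem~\ref{th:weak} we can take $T=1$, so each TX uses only its current estimate.
\end{remark}

\section{Conclusion}
The bounds of~\cite{BKGG} rest on two facts. An uninformed TX can be corrected over the air, and each correction returns as much data as it costs. Conversely, the output entropies of all users lie within about $\alpha^{(1)}\log P$ per channel use of one common quantity. The first fact gives the achievable DoF, and the second shows that it is optimal in the Weak-CSIT regime.

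\appendix[Proof of Lemma~\ref{le:energy}]
Write $\alpha=\alpha^{(1)}$, $\bD=\bD^{(1)}$, $S=S_\ell$, $\Ec=\Ec_\ell$ and $\ev(t)=\xv(t)-\xv'(t)$. Let $U(t)$ denote the $K$ estimates at time $t$, and let $f(\cdot\mid U(t))$ be the conditional density of $\bD(t)$.

Given $U$, the channel is independent of the messages and the codeword. This has two consequences. The law of $\xv$ given $(\Hc,S)$ is the law from which $\xv'$ is drawn. Also, given $(S,\xv)$, the matrices $\bD(t)$ are independent with densities $f(\cdot\mid U(t))$, and are independent of the noise.

\subsection{The Estimation Error}
Consider a single time $t$. Knowing $U(t)$ is the same as knowing the tuple $V$ formed by
\begin{equation*}
\bHH^{(1)}=\bH+\Pb^{-\alpha}\bD
\quad\text{and}\quad
\Pb^{\alpha^{(j)}}\big(\bHH^{(j)}-\bHH^{(1)}\big)=\bD^{(j)}-\Pb^{\alpha^{(j)}-\alpha}\bD,\quad j\ge2 .
\end{equation*}
The pair $(\bD,V)$ arises from $(\bD,\bH,\bD^{(2)},\dots,\bD^{(K)})$ by adding multiples of $\bD$ to the other components. This map preserves volume, so $h(\bD,V)\ge-\log f_{\max}$. The multipliers have modulus at most one, so $V$ has bounded second moments and $h(V)\le O(1)$. Hence $h(\bD\mid U(t))\ge-O(1)$. With $\varphi$ the standard complex Gaussian density on $\Cb^{K\times K}$, we obtain
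\begin{equation}\label{eq:kl}
\E\log\frac{f(\bD\mid U(t))}{\varphi(\bD)}=-h(\bD\mid U(t))+\E\|\bD\|^2+K^2\log\pi\le O(1).
\end{equation}

\subsection{The Lower Bound}
We have $h(Y_i\mid\Hc,S)=-\E\log p$, where
\begin{equation}
p=\E'\prod_t\pi^{-1}\exp\big(-|\hv_i(t)\ev(t)+z_i(t)|^2\big)
\end{equation}
is the conditional density of $Y_i$ at its observed value. We apply the standard change-of-measure argument~\cite{DV}. Let $\rho=\prod_t\varphi(\bD(t))/f(\bD(t)\mid U(t))$. By~\eqref{eq:kl} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E\log p\le\E\log(\rho p)+O(N)\le\E\log\E[\rho p\mid S,\xv]+O(N).
\end{equation}
The inner expectation is at most the mean of $p$ when the $\bD(t)$ are independent with density $\varphi$ and $\bH(t)=\bHH^{(1)}(t)-\Pb^{-\alpha}\bD(t)$. Under that law, for fixed $S$, $\xv$ and $\xv'$, the variables $\hv_i(t)\ev(t)+z_i(t)$ are independent complex Gaussians with variances
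\begin{equation*}
1+P^{-\alpha}\|\ev(t)\|^2\ge P^{-\alpha}\big(1+\|\ev(t)\|^2\big).
\end{equation*}
A complex Gaussian density is at most the reciprocal of its variance, and $\pi^{-1}\exp(-|\cdot|^2)$ integrates to one. Therefore
\begin{equation}
\E[\rho p\mid S,\xv]\le P^{N\alpha}\,\E'\prod_t\frac1{1+\|\ev(t)\|^2}.
\end{equation}
Substituting into~\eqref{eq:jensen} gives $h(Y_i\mid\Hc,S)\ge\Ec-N\alpha\log P-O(N)$.

\subsection{The Upper Bound}
Let $\omega(y)=(1+|y|^2/P)^{-2}$, so that $\omega\le1$ and $\int_{\Cb}\omega=\pi P$. For any $\mu\in\Cb$, splitting the integral at $|y-\mu|^2=P$ gives
\begin{equation}
\int_{\Cb}\frac{\omega(y)\,dy}{1+|y-\mu|^2}\le M\triangleq\pi\log(1+P)+\pi .
\end{equation}
The function
\begin{equation}
q(\eta)=\E'\prod_t\frac{\omega(\eta_t)}{1+|\eta_t-\hv_i(t)\xv'(t)|^2},\qquad \eta\in\Cb^N,
\end{equation}
is determined by $(\Hc,S)$ and has integral at most $M^N$. By Gibbs' inequality,
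\begin{equation}\label{eq:gibbs}
h(Y_i\mid\Hc,S)\le N\log M-\E\log q(Y_i).
\end{equation}
Put $b(t)=1+\|\hv_i(t)\|^2+|z_i(t)|^2$. For $P\ge1$, the Cauchy--Schwarz inequality gives
\begin{align*}
1+|y_i(t)-\hv_i(t)\xv'(t)|^2&\le b(t)\big(1+\|\ev(t)\|^2\big),\\
1+|y_i(t)|^2/P&\le b(t)\big(1+\|\xv(t)\|^2/P\big).
\end{align*}
Consequently,
\begin{equation}
-\E\log q(Y_i)\le\Ec+\sum_t\E\Big[3\log b(t)+2\log\big(1+\|\xv(t)\|^2/P\big)\Big]\le\Ec+O(N),
\end{equation}
where the last step uses $\E\|\bH\|^2<\infty$ and the power constraint. Since $\log M=\log\log P+O(1)$, inequality~\eqref{eq:gibbs} completes the proof.\hfill$\square$

\begin{thebibliography}{11}
\bibitem{DJ} A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, pp.~5603--5618, 2016.
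\bibitem{LSW} A.~Lapidoth, S.~Shamai, and M.~Wigger, ``On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information,'' in \emph{Proc. Allerton Conf.}, 2005; arXiv:cs/0605079.
\bibitem{BKGG} A.~Bazco-Nogueras, P.~de Kerret, D.~Gesbert, and N.~Gresset, ``On the Degrees-of-Freedom of the K-user distributed broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, 2020; arXiv:1601.07399.
\bibitem{KG12} P.~de Kerret and D.~Gesbert, ``Degrees of freedom of the network MIMO channel with distributed CSI,'' \emph{IEEE Trans. Inf. Theory}, 2012; arXiv:1108.3742.
\bibitem{KG16} P.~de Kerret and D.~Gesbert, ``Network MIMO: Transmitters with no CSI can still be very useful,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.
\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, pp.~4418--4431, 2012.
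\bibitem{MIMO} A.~Bazco-Nogueras, A.~Davoodi, P.~de Kerret, D.~Gesbert, N.~Gresset, and S.~Jafar, ``DoF region of the decentralized MIMO broadcast channel---How many informed antennas do we need?'' arXiv:2001.04358, 2020.
\bibitem{Offset} A.~Bazco-Nogueras, P.~de Kerret, D.~Gesbert, and N.~Gresset, ``Asymptotically achieving centralized rate on the decentralized network MISO channel,'' arXiv:2004.11918, 2020.
\bibitem{Kaufman} R.~Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol.~15, pp.~153--155, 1968.
\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.
\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, ``Asymptotic evaluation of certain Markov process expectations for large time. IV,'' \emph{Comm. Pure Appl. Math.}, vol.~36, pp.~183--212, 1983.
\end{thebibliography}
\end{document}
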